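\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\title{Generating the Group of Diffeomorphisms by Flows: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract} A theorem of Agrachev and Caponigro says that if the
flows of a family of vector fields generate a transitive group on a
compact manifold, then the flows of their multiples by smooth functions
generate all diffeomorphisms isotopic to the identity. We give a short
elementary proof. It rests on an explicit formula that writes a small
compactly supported displacement along parallel lines as a composition
of three flows along these lines.
\end{abstract}

Throughout, $M$ is a compact manifold without boundary, of dimension
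$n\ge1$.\footnote{Manifolds, maps and vector fields are of class
$C^\infty$, and spaces of maps carry the $C^\infty$-topology.} We write
$\mathrm{Vec}M$ for its vector fields and $\mathrm{Diff}_0M$ for the
group of those diffeomorphisms that can be joined to the identity by an
isotopy. The time-$t$ map of a field $f$ is $e^{tf}$. For
$\mathcal F\subset\mathrm{Vec}M$, the smallest group containing all
$e^{tf}$ with $f\in\mathcal F$ and $t\in\mathbb R$ is called
$\mathrm{Gr}\mathcal F$.

\begin{theorem}[Agrachev--Caponigro \cite{AC1,AC2}] For every family
$\mathcal F\subset\mathrm{Vec}M$ whose group $\mathrm{Gr}\mathcal F$ is
transitive on $M$,
$$
\mathrm{Gr}\left\{af:a\in C^\infty(M),\ f\in\mathcal
F\right\}=\mathrm{Diff}_0M.
$$
\end{theorem}

By the Rashevskii--Chow theorem (see \cite{AS}), the sections of a
bracket generating distribution satisfy the hypothesis on each connected
component of $M$. This gives:

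\begin{corollary} Every element of $\mathrm{Diff}_0M$ is a finite
composition of time-one maps of fields tangent to any prescribed bracket
generating distribution.
\end{corollary}

\noindent{\bf Remark.} The argument of \cite{AC1} relies on the
Nash--Moser theorem. The journal version \cite{AC2} splits a
diffeomorphism into factors preserving one-dimensional foliations and
linearizes them, with parameters, at hyperbolic fixed points. Both tools
are used locally: they give a product of flows that agrees with a
diffeomorphism near a point, and do not describe the product elsewhere.
The special case $\mathcal F=\mathrm{Vec}M$ is usually deduced from
Thurston's theorem that $\mathrm{Diff}_0M$ is simple \cite{Th}, as in
\cite[Section 5]{KMP}; the short proofs of that theorem \cite{HRT,Mann}
assume Herman's small divisor theorem. We use none of these results.
Apart from calculus and basic facts on ordinary differential equations,
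we need only Sussmann's Orbit Theorem, which turns transitivity into a
spanning condition.

\bigskip All the analysis is contained in one lemma on $\mathbb R^n$.
Write points as $(x,y)\in\mathbb R\times\mathbb R^{n-1}$, and put
$\partial_x=\frac\partial{\partial x}$ and $Q=[1,2]\times[-1,1]^{n-1}$.
For a compactly supported function $u$, let $\|u\|_s$ be the largest of
the sup-norms of its partial derivatives of order exactly $s$, and let
$$
T_u(x,y)=(x+u(x,y),\,y).
$$
This map is a diffeomorphism if $|\partial_xu|<1$ everywhere.

\begin{lemma}[Main Lemma] There is $\varepsilon>0$ with the following
property. If $u\in C^\infty(\mathbb R^n)$ is supported in $Q$ and
$\|u\|_0\|u\|_2\le\varepsilon$, then
$$
T_u=e^{a_1\partial_x}\circ e^{a_2\partial_x}\circ e^{a_3\partial_x}
\quad\mbox{on all of }\mathbb R^n
$$
for some compactly supported $a_1,a_2,a_3\in C^\infty(\mathbb R^n)$.
\end{lemma}
{\bf Proof.} We approximate $T_u$ by $e^{u\partial_x}$, treat the error
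in the same way, and so on. The errors decay so fast that all of them
can be placed side by side in a single smooth function.

Below, constants $C,C_s$ depend only on $n$ and on the orders of the
derivatives involved. Taylor's formula along coordinate lines gives
$\|u\|_s\le\frac2h\|u\|_{s-1}+\frac h2\|u\|_{s+1}$ for all $h>0$, whence
Landau's inequality $\|u\|_s^2\le4\|u\|_{s-1}\|u\|_{s+1}$. It says that
the sequence $2^{s^2}\|u\|_s$ is logarithmically convex, so
$$
\|u\|_j\|u\|_k\le C\|u\|_i\|u\|_l\qquad
\mbox{if}\quad i\le j\le k\le l,\quad j+k=i+l. \eqno (1)
$$

\smallskip{\sl Step 1: one approximation.} Put
$v_t=u\circ e^{-tu\partial_x}$ for $0\le t\le1$. The map
$e^{-u\partial_x}$ adds $-\int_0^1v_t\,dt$ to the coordinate $x$.
Therefore
$$
T_u\circ e^{-u\partial_x}=T_{Nu},\qquad\mbox{where}\quad
Nu=\int_0^1(v_1-v_t)\,dt. \eqno (2)
$$
The functions $v_t$ and $Nu$ vanish wherever $u$ does, so they are
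supported in $Q$. We claim that, if $\|u\|_1\le1$, then
$$
\|Nu\|_s\le C_s\|u\|_s\quad(s\ge0),\qquad\quad
\|Nu\|_0\le C\|u\|_1\|u\|_0. \eqno (3)
$$
We have $\partial_tv_t+u\,\partial_xv_t=0$ and $v_0=u$. In particular
$\|v_1-v_t\|_0\le\|u\|_0\sup_\tau\|v_\tau\|_1$, so both inequalities
follow from the bound $\|v_t\|_s\le C\|u\|_s$. We prove this bound by
induction on $s$, the case $s=0$ being clear. Apply a partial derivative
$D$ of order $s\ge1$ to the equation for $v_t$. By the Leibniz rule,
$$
\bigl|(\partial_t+u\,\partial_x)Dv_t\bigr|\le
C\sum_{j=1}^s\|u\|_j\|v_t\|_{s+1-j}.
$$
The term $j=1$ is at most $\|v_t\|_s$. By the induction hypothesis and
(1), every other term is at most $C\|u\|_1\|u\|_s\le C\|u\|_s$.
Integration along the trajectories of $u\partial_x$ gives
$$
\|v_t\|_s\le C\|u\|_s+C\int_0^t\|v_\tau\|_s\,d\tau,
$$
and Gronwall's inequality completes the induction.

\smallskip{\sl Step 2: iteration.} Let $u_0=u$, $u_{k+1}=Nu_k$ and
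$\delta_k=\|u_k\|_0\|u_k\|_2$. By Landau's inequality,
$\|u_k\|_1\le2\sqrt{\delta_k}$. As long as $\delta_k\le\frac14$, we
therefore get $\delta_{k+1}\le C\delta_k^{3/2}$ from (3). With this
constant $C$, fix $\varepsilon\in(0,\frac1{16}]$ such that
$C\sqrt\varepsilon\le\frac12$. Then $\delta_k\le2^{-k}\varepsilon$ for
all $k$, and hence
$$
\|u_k\|_1\le\tfrac12,\qquad \|u_k\|_1\to0.
$$
The second inequality in (3) now shows that $\lambda^k\|u_k\|_0\to0$ for
every $\lambda>0$. The first one, together with (1), gives
$$
\|u_k\|_s^2\le C\|u_k\|_0\|u_k\|_{2s}\le
C\|u\|_{2s}\,(C_{2s})^k\|u_k\|_0.
$$
Thus
$$
\lim_{k\to\infty}\lambda^k\|u_k\|_s=0\qquad
\mbox{for all }\lambda>0,\ s\ge0. \eqno (4)
$$

\smallskip{\sl Step 3: the formula.} Put
$$
a(x,y)=\sum_{k=0}^\infty2^{-k}u_k(2^kx,y).
$$
The derivatives of order $s$ of the $k$-th term are bounded by
$2^{ks}\|u_k\|_s$, so $a$ is smooth by (4). Let $H(x,y)=(x/2,y)$. The
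$k$-th term is supported in the box $Q_k=H^k(Q)$. These boxes have
disjoint interiors and lie in $K=[0,2]\times[-1,1]^{n-1}$. In particular
$|\partial_xa|\le\frac12$, and $T_a$ is a diffeomorphism.

The maps $T_a$ and $e^{-a\partial_x}$ preserve each $Q_k$ and fix every
point that is not interior to one of these boxes. On $Q_k$ they are the
conjugates of $T_{u_k}$ and $e^{-u_k\partial_x}$ by $H^k$. Setting
$S=T_a\circ e^{-a\partial_x}$ and using (2), we obtain
$$
T_a=H^k\circ T_{u_k}\circ H^{-k},\qquad
S=H^k\circ T_{u_{k+1}}\circ H^{-k}\qquad\mbox{on }Q_k.
$$
So $H\circ S\circ H^{-1}$ equals $T_a$ on $Q_1\cup Q_2\cup\cdots$ and is
the identity elsewhere, while $T_u$ equals $T_a$ on $Q_0$ and is the
identity elsewhere. That is,
$$
T_a=T_u\circ H\circ S\circ H^{-1}. \eqno (5)
$$
Choose a compactly supported function $b$ equal to $-x\ln2$ on $K$. Then
$e^{b\partial_x}=H$ on $K$. Since $S$ is the identity outside $K$, we may
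replace $H$ by $e^{b\partial_x}$ in (5). Solving for $T_u$, we find
$$
T_u=\left(T_a\circ e^{b\partial_x}\circ T_a^{-1}\right)\circ
\left(T_a\circ e^{a\partial_x}\circ T_a^{-1}\right)\circ
e^{-b\partial_x}.
$$
The first two factors are the time-one maps of $(T_a)_*(b\partial_x)$ and
$(T_a)_*(a\partial_x)$. These fields are compactly supported multiples of
$\partial_x$, because $T_a$ does not change $y$. \hfill$\square$

\medskip We return to $M$. Let $\mathcal F$ be as in the theorem, and
let $\mathcal P$ be the group on the left-hand side of its conclusion.
Note that $\mathrm{Gr}\mathcal F\subset\mathcal P\subset\mathrm{Diff}_0M$.
A vector field with compact support in a chart will be extended to $M$
by zero.

\begin{definition} A chart that identifies an open subset of $M$ with
the whole of $\mathbb R^n$ is admissible if
$e^{c\partial_x}\in\mathcal P$ for every compactly supported
$c\in C^\infty(\mathbb R^n)$.
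\end{definition}

\begin{lemma} There are $Y_1,\ldots,Y_m\in\mathrm{Vec}M$ that span every
tangent space of $M$ and such that each $Y_j$ is, in some admissible
chart, a multiple of $\partial_x$ supported in $Q$.
\end{lemma}
{\bf Proof.} The Orbit Theorem \cite{Su,AS} states that every orbit of
$\mathrm{Gr}\mathcal F$ is a connected immersed submanifold whose tangent
spaces are spanned by the fields $X=R_*f$ with
$R\in\mathrm{Gr}\mathcal F$, $f\in\mathcal F$. In our case the orbit is
$M$. For every such field and every $c\in C^\infty(M)$,
$$
e^{cX}=R\circ e^{(c\circ R)f}\circ R^{-1}\in\mathcal P. \eqno (6)
$$

Fix $q\in M$ and choose $n$ of these fields that are independent at $q$.
For each chosen field $X$, take a flow box around $q$ and stretch each of
its coordinate intervals onto $\mathbb R$, so that $q$ falls in the
interior of $Q$. In this chart $X$ is a nowhere vanishing multiple of
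$\partial_x$, so the chart is admissible by (6). Multiply $X$ by a
function supported in $Q$ and equal to $1$ at $q$. The $n$ resulting
fields span the tangent spaces in a neighborhood of $q$, and finitely
many such neighborhoods cover $M$. \hfill$\square$

\begin{lemma} Suppose that $Y_1,\ldots,Y_m\in\mathrm{Vec}M$ span every
tangent space. Then each diffeomorphism $P$ close enough to the identity
factors as $P=P_m\circ\cdots\circ P_1$, where $P_j$ is a diffeomorphism
that keeps every point on its $Y_j$-trajectory, and $P_j\to\mathrm{id}$
as $P\to\mathrm{id}$.
\end{lemma}
{\bf Proof.} Fix a Riemannian metric. Define $E_0,\ldots,E_m:TM\to M$ by
$$
E_0(\xi)=q,\qquad
E_j(\xi)=e^{\langle\xi,Y_j(q)\rangle Y_j}\bigl(E_{j-1}(\xi)\bigr),
\qquad\xi\in T_qM.
$$
The differential of $E_m|_{T_qM}$ at $0$ is the positive definite
operator $\xi\mapsto\sum_j\langle\xi,Y_j(q)\rangle Y_j(q)$. Hence
$(E_0,E_m):TM\to M\times M$ is a local diffeomorphism along the zero
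section, which it maps bijectively onto the diagonal. It is therefore a
diffeomorphism between neighborhoods of these two compact sets.

For $P$ close to the identity, its inverse sends $(q,P(q))$ to a vector
$\xi_P(q)\in T_qM$. This defines a smooth field $\xi_P$ such that
$E_m\circ\xi_P=P$, and $\xi_P\to0$ as $P\to\mathrm{id}$. The maps
$F_j=E_j\circ\xi_P$ then tend to the identity, so they are
diffeomorphisms when $P$ is close enough to it. We have
$F_0=\mathrm{id}$ and $F_m=P$, and $F_j(q)$ lies on the $Y_j$-trajectory
of $F_{j-1}(q)$. Take $P_j=F_j\circ F_{j-1}^{-1}$. \hfill$\square$

\medskip\noindent{\bf Proof of the Theorem.} Apply Lemma~3 to the fields
of Lemma~2. The factor $P_j$ fixes every point of $M$ outside the box $Q$
of the admissible chart of $Y_j$, and it does not change the coordinate
$y$ of this chart. So it has the form $T_u$ there, with $u$ supported in
$Q$, and $u\to0$ as $P\to\mathrm{id}$. By the Main Lemma and
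admissibility, all $P_j$ belong to $\mathcal P$ once $P$ is close enough
to the identity. Thus $\mathcal P$ contains a neighborhood of the
identity. Subdividing an isotopy, we write any element of
$\mathrm{Diff}_0M$ as a product of elements of this neighborhood. Hence
$\mathcal P=\mathrm{Diff}_0M$. \hfill$\square$

\medskip\noindent{\bf Remark.} The proof also bounds the number of
factors near the identity. It writes $P$ as a product of $3m$ maps of the
form (6), in which only the functions $c$ depend on $P$. So there is a
fixed list $f_1,\ldots,f_r\in\mathcal F$ such that every $P$ in a
neighborhood of the identity equals
$e^{c_1f_1}\circ\cdots\circ e^{c_rf_r}$ for some $c_i\in C^\infty(M)$.

\medskip\noindent{\sl Acknowledgment.} Several ingredients are borrowed.
The use of the Orbit Theorem and of formula (6) comes from \cite{AC1}.
Lemma~3 is a global form of the splitting into leaf preserving factors
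found in \cite{HT,AC2,HRT}. The shift along infinitely many shrinking
boxes in (5) adapts a classical trick for homeomorphisms \cite{An,Mat}.
Rapidly convergent sequences of diffeomorphisms were packed into a single
one in the study of distortion elements \cite{CF,Av}. Interpolating
between fast decay of a low norm and controlled growth of the high norms
is familiar from Newton schemes such as \cite{Mo}, although here there is
no smoothing and no linearized equation to solve. The contribution of
this note is to combine the iteration (2) with the shift (5), which I
have not seen done elsewhere.

\begin{thebibliography}{99}

\bibitem{AC1} A.~A.~Agrachev, M.~Caponigro, {\it Families of vector
fields which generate the group of diffeomorphisms}. ArXiv:0804.4403,
2008

\bibitem{AC2} A.~A.~Agrachev, M.~Caponigro, {\it Controllability on the
group of diffeomorphisms}. Ann. Inst. H.~Poincar\'e Anal. Non
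Lin\'eaire, 2009, v.26, 2503--2509

\bibitem{AS} A.~A.~Agrachev, Yu.~L.~Sachkov, {\it Control theory from
the geometric viewpoint}. Springer-Verlag, Berlin, 2004

\bibitem{An} R.~D.~Anderson, {\it The algebraic simplicity of certain
groups of homeomorphisms}. Amer. J. Math., 1958, v.80, 955--963

\bibitem{Av} A.~Avila, {\it Distortion elements in
$\mathrm{Diff}^\infty(\mathbb R/\mathbb Z)$}. ArXiv:0808.2334, 2008

\bibitem{CF} D.~Calegari, M.~H.~Freedman, {\it Distortion in
transformation groups} (with an appendix by Y.~de Cornulier). Geom.
Topol., 2006, v.10, 267--293

\bibitem{HRT} S.~Haller, T.~Rybicki, J.~Teichmann, {\it Smooth
perfectness for the group of diffeomorphisms}. ArXiv:math/0409605

\bibitem{HT} S.~Haller, J.~Teichmann, {\it Smooth perfectness through
decomposition of diffeomorphisms into fiber preserving ones}. Ann. Global
Anal. Geom., 2003, v.23, 53--63

\bibitem{KMP} B.~Kazandjian, O.~Mohsen, E.~Pozzoli, {\it The Lie algebra
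generated by gradient vector fields}. ArXiv:2607.26890, 2026

\bibitem{Mann} K.~Mann, {\it A short proof that $\mathrm{Diff}_c(M)$ is
perfect}. New York J. Math., 2016, v.22, 49--55

\bibitem{Mat} J.~N.~Mather, {\it The vanishing of the homology of certain
groups of homeomorphisms}. Topology, 1971, v.10, 297--298

\bibitem{Mo} J.~Moser, {\it A rapidly convergent iteration method and
non-linear partial differential equations, I}. Ann. Scuola Norm. Sup.
Pisa, 1966, v.20, 265--315

\bibitem{Su} H.~J.~Sussmann, {\it Orbits of families of vector fields and
integrability of distributions}. Trans. Amer. Math. Soc., 1973, v.180,
171--188

\bibitem{Th} W.~Thurston, {\it Foliations and groups of diffeomorphisms}.
Bull. Amer. Math. Soc., 1974, v.80, 304--307

\end{thebibliography}
\end{document}
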